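\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\re}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Sb}{\overline{S}}
\newcommand{\ub}{\bar{u}}
\newcommand{\ab}{\bar{a}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title{Global classical solutions of the Perona-Malik equation with prescribed supercritical region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Neumann problem for the Perona-Malik equation in a smooth bounded domain $\Omega\subseteq\re^n$, with $n\geq2$.

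The global classical solutions with transcritical initial datum known so far are radial functions of class $C^{2,1}$ in an annulus, found by Ghisi and Gobbino.

We prove that global transcritical solutions exist in every domain, with any finite degree of regularity. If $\Omega$ is convex or an annulus, their initial supercritical region can be any open set compactly contained in $\Omega$. We also prove that every global classical solution is subcritical after a time depending only on $\Omega$, and that its initial oscillation is bounded by a constant depending only on $\Omega$.

\medskip
\noindent{\bf Mathematics Subject Classification 2020:} 35K59, 35M13, 35A01, 35B50.

\medskip
\noindent{\bf Key words:} Perona-Malik equation, forward-backward parabolic equation, equations of mixed type, local solvability, two-point maximum principle.
\end{abstract}

\section{Introduction}

By a \emph{domain} we mean a bounded connected open set $\Omega\subseteq\re^n$, $n\geq2$, with boundary of class $C^\infty$ and outer normal $\nu$. We are interested in the problem
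\begin{align}
u_t&=\dv\left(\frac{\nabla u}{1+|\nabla u|^2}\right) &&\text{in }\Omega, \label{eq:PM}\\
\partial_\nu u&=0 &&\text{on }\partial\Omega. \label{eq:N}
\end{align}
A solution is \emph{classical} if it is of class $C^{2,1}$ up to the boundary and up to $t=0$, and it is \emph{global} if it is defined for all $t\geq0$.

Perona and Malik \cite{PM} proposed this equation as a filter for noisy images. The diffusion along the level sets of $u$ is always forward. The diffusion in the direction of $\nabla u$ is forward in the \emph{subcritical} region $\{|\nabla u|<1\}$ and backward in the \emph{supercritical} region $\{|\nabla u|>1\}$. A datum is \emph{transcritical} if both regions are nonempty. For such data the problem is ill posed \cite{Kich}. Lipschitz weak solutions exist, but are far from unique \cite{KY}.

Little is known about classical solutions. Subcritical data in convex domains give global solutions \cite{KK,Kim}. In one dimension there are local solutions for a dense set of data \cite{GGloc}, but no global transcritical ones \cite{KK,Gob}. Ghisi and Gobbino \cite{GG} discovered that the latter fact fails for $n\geq2$. In the annulus $\{1<|x|<5\}$ they built global radial solutions of class $C^{2,1}$ with initial supercritical region $\{2<|x|<4\}$, and they suggested that a ball should work as well. In \cite{GGevol} they proved that radial solutions become subcritical in a time depending only on the domain, and that some radial data have no global solution. To our knowledge no other global transcritical solutions have been found since (see the account in \cite[Section~1.2]{CFP}).

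Our main result removes the symmetry, prescribes the supercritical region at will, and reaches every finite order of regularity.

\begin{thm}\label{thm:main}
Let $\Omega$ be a convex domain or an annulus $\{r_1<|x|<r_2\}$. Let $S$ be any nonempty open set with $\Sb\subseteq\Omega$, let $k\geq2$ be an integer, and let $t_0>0$.

Then there exists a solution $u\in C^k(\Ob\times[0,+\infty))$ of \eqref{eq:PM}--\eqref{eq:N} such that
\begin{equation}\label{eq:init}
\{x\in\Ob:|\nabla u(x,0)|>1\}=S,\qquad
\{x\in\Ob:|\nabla u(x,0)|<1\}=\Ob\setminus\Sb,
\end{equation}
and $|\nabla u|<1$ in $\Ob\times[t_0,+\infty)$.
\end{thm}

No regularity is required of $\partial S$. The shape of $\Omega$ matters only after the supercritical region has disappeared, and for a general domain we have the following.

\begin{thm}\label{thm:general}
Let $\Omega$ be any domain.
\begin{enumerate}
\item[(1)] For all $S$, $k$, $t_0$ as above there exist $\tau\in(0,t_0)$ and a solution $u\in C^k(\Ob\times[0,\tau])$ of \eqref{eq:PM}--\eqref{eq:N} that satisfies \eqref{eq:init} and is subcritical at time $\tau$.
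\item[(2)] For every compact set $K\subseteq\Omega$ there is a finite union $\Sigma$ of smooth hypersurfaces such that the conclusion of Theorem~\ref{thm:main} holds whenever $\Sb\subseteq K\setminus\Sigma$.
\end{enumerate}
\end{thm}

In particular every domain carries global transcritical solutions, and their initial supercritical region can have measure arbitrarily close to $|\Omega|$.

All these solutions, like those of \cite{GG}, lose their supercritical region in finite time. This is unavoidable.

\begin{thm}\label{thm:ext}
For every domain $\Omega$ there exist constants $T_0$ and $M_0$ such that every classical solution of \eqref{eq:PM}--\eqref{eq:N} in $\Ob\times[0,T]$, with $T\geq T_0$, satisfies
\[
\osc u(\cdot,0)\leq M_0,\qquad |\nabla u|\leq1/2\quad\text{in }\Ob\times[T_0,T].
\]
\end{thm}

Thus no datum with oscillation larger than $M_0$ has a global classical solution. This is a nonradial counterpart of the two results of \cite{GGevol} quoted above, which on the other hand need only $C^1$ regularity and no boundary condition.

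Let us comment on the proofs. In \cite{GG} the interface is chosen in advance, and the equation is solved forward in time on one side of it and backward on the other. Without symmetry this is not possible, since in the supercritical region the spatial operator is hyperbolic and neither direction of time is well posed. We retain two ideas from \cite{GG}: the curvature of the level sets pushes the gradient below the threshold, and the datum in $S$ has to be an output of the construction.

We do not split the domain along the interface. Near a suitable approximate solution, the linearized equation passes from backward to forward as time increases, like $v_t=tv_{xx}$. This is the solvable direction, the opposite one being Kannai's unsolvable operator \cite{Kan}. We solve it by duality, using an $L^2$ identity that is classical in the theory of local solvability \cite{NT}. A weighted boundary term in the dual estimate makes the correction of the datum vanish where $S$ ends, and this gives \eqref{eq:init} exactly. A set-valued fixed point then handles the nonlinearity. Theorem~\ref{thm:ext} combines a two-point maximum principle in the style of Andrews and Clutterbuck \cite{AC} with a contact set argument of Alexandrov-Bakelman-Pucci type (compare \cite{Sav}). Both methods use the equation only where the gradient is small.

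Three questions remain open here. Our solution depends on $k$, and we do not know whether $C^\infty$ is attainable. Our gradients exceed 1 only slightly, as in \cite{GG}, and we do not know whether they can be large. Finally, we do not know whether $\Sigma$ can be dropped in Theorem~\ref{thm:general}.

In section~\ref{sec:sub} we derive Theorems~\ref{thm:main} and~\ref{thm:general} from three subproblems. Section~\ref{sec:lin} states the linear results, and section~\ref{sec:est} proves them. Section~\ref{sec:nonlin} solves the first two subproblems. Section~\ref{sec:long} solves the third one and proves Theorem~\ref{thm:ext}.

\section{The three subproblems}\label{sec:sub}

The proofs work for every even function $\varphi\in C^\infty(\re)$ such that
\begin{equation}\label{hp:phi}
\varphi''>0\ \text{ in }[0,1),\qquad\varphi''(1)=0,\qquad\varphi'''(1)<0.
\end{equation}
(The last inequality is not needed for the radial example of \cite{GG}.) In Theorem~\ref{thm:ext} we also assume that
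\begin{equation}\label{hp:Gamma}
\Gamma:=\sup_{\sigma\geq0}\sigma\varphi'(\sigma)<+\infty.
\end{equation}
We set $\Phi(q):=\varphi'(|q|)q/|q|$ and $a(q):=D\Phi(q)$. The symmetric matrix $a(q)$ has the eigenvalue $\varphi''(|q|)$ in the direction of $q$, and the eigenvalue $\varphi'(|q|)/|q|$ on $q^\perp$. The equation is
\begin{equation}\label{eq:gen}
\PP(u):=u_t-\dv\Phi(\nabla u)=u_t-a(\nabla u):D^2u=0,
\end{equation}
always with the boundary condition \eqref{eq:N}. The choice $\varphi(\sigma)=\frac12\log(1+\sigma^2)$ satisfies \eqref{hp:phi} and \eqref{hp:Gamma}, and gives \eqref{eq:PM}. Smooth solutions satisfy
\begin{equation}\label{eq:bernstein}
\partial_t|\nabla u|^2=\dv\big(a(\nabla u)\nabla|\nabla u|^2\big)-2\sum_i a(\nabla u)\nabla u_{x_i}\cdot\nabla u_{x_i}.
\end{equation}

We use the following standard fact, obtained by applying \cite[Chapter~V]{LSU} to uniformly convex modifications of $\varphi$. If $w\in C^3(\Ob)$, $\partial_\nu w=0$ and $|\nabla w|<1$ in $\Ob$, then there is a unique maximal subcritical classical solution with datum $w$. It is smooth in $\Ob$ for $t>0$, and it can be continued as long as $\max|\nabla u|$ stays away from 1.

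\subsection{Critical families}

For $U\in C^\infty(\Ob)$, let $\sum_jU^{(j)}t^j/j!$ be the formal power series solution of \eqref{eq:gen} with $U^{(0)}=U$. We say that $U$ is \emph{compatible} if $\partial_\nu U^{(j)}=0$ on $\partial\Omega$ for every $j\geq0$.

Given $S$, we fix a nonnegative $h\in C_c^\infty(\Omega)$ with $S=\{h>0\}$. A \emph{critical family} for $S$ is a family $\{U_\tau\}_{0\leq\tau\leq\tau_0}$, smooth in $(x,\tau)\in\Ob\times[0,\tau_0]$, with the following properties.
\begin{enumerate}
\item[(F1)] Every $U_\tau$ is compatible.
\item[(F2)] The set $\CC:=\{x\in\Ob:|\nabla U_0(x)|=1\}$ is contained in $\Omega$, and $D^2U_0\neq0$ at every point of $\CC$.
\item[(F3)] For $\tau>0$ we have $|\nabla U_\tau|^2=1+\tau^2h^2$ in $\Sb$, and $|\nabla U_\tau|<1$ in $\Ob\setminus\Sb$.
\end{enumerate}
Letting $\tau\to0$ in (F3), we see that $|\nabla U_0|\leq1$ and $\Sb\subseteq\CC$.

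\subsection{The three subproblems}

\begin{prop}[Initial data]\label{prop:data}
Let $\Omega$ be a domain.
\begin{enumerate}
\item[(1)] Every nonempty open set $S$ with $\Sb\subseteq\Omega$ has a critical family.
\item[(2)] If $\Omega$ is an annulus, the family can be chosen with $U_0$ radial.
\item[(3)] For every compact set $K\subseteq\Omega$ there is a compact set $K'\subseteq\Omega$ with the following property. For every $\delta>0$ there is a finite union $\Sigma$ of smooth hypersurfaces such that every $S$ with $\Sb\subseteq K\setminus\Sigma$ has a critical family with $\supp U_0\subseteq K'$ and $|U_0|\leq\delta$.
\end{enumerate}
\end{prop}

\begin{thm}[Crossing the threshold]\label{thm:cross}
Let $\{U_\tau\}$ be a critical family for $S$, and let $k\geq3$. Then for every small enough $\tau>0$ there is a solution $u\in C^k(\Ob\times[0,\tau])$ such that
\[
\nabla u(\cdot,0)=\nabla U_\tau\ \text{ in }\Ob\setminus S,\qquad
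|\nabla u(\cdot,0)|>1\ \text{ in }S,\qquad
|\nabla u(\cdot,\tau)|<1\ \text{ in }\Ob.
\]
Moreover $\|u(\cdot,t)-U_0\|_{C^1(\Ob)}\leq C\tau$ for $t\in[0,\tau]$, with $C$ independent of $\tau$.
\end{thm}

\begin{prop}[Subcritical continuation]\label{prop:cont}
Let $w\in C^3(\Ob)$ satisfy $\partial_\nu w=0$ and $|\nabla w|<1$ in $\Ob$. The subcritical solution with datum $w$ is global in each of the following cases.
\begin{enumerate}
\item[(1)] $\Omega$ is convex.
\item[(2)] $\Omega$ is an annulus, and $w$ is within distance $\theta$ of a radial function in $C^1(\Ob)$, for a suitable $\theta=\theta(\Omega)>0$.
\item[(3)] $\osc w\leq\theta$, and $|\nabla w|\leq\theta$ outside a compact set $K'\subseteq\Omega$, for a suitable $\theta=\theta(\Omega,K')>0$.
\end{enumerate}
\end{prop}

\subsection{Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:general}}

We may assume that $k\geq3$. Proposition~\ref{prop:data}(1), Theorem~\ref{thm:cross} and (F3) give statement (1) of Theorem~\ref{thm:general}.

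For the global statements we use case (1), (2) or (3) of Proposition~\ref{prop:data}, according to whether $\Omega$ is convex, an annulus, or arbitrary. In the last case we take $\delta:=\theta(\Omega,K')/4$. Let $u$ be given by Theorem~\ref{thm:cross} with $\tau<t_0$ small, and let $\tau'<\tau$ be such that $u$ is subcritical for $t\in[\tau',\tau]$. Then $w:=u(\cdot,\tau')$ falls in the corresponding case of Proposition~\ref{prop:cont}. The global solution starting from $w$ at time $\tau'$ is smooth for $t>\tau'$, and by uniqueness it agrees with $u$ for $t\in[\tau',\tau]$. It therefore extends $u$ to a global solution of class $C^k$. \qed

\section{Linearized problems}\label{sec:lin}

Let us fix a critical family and $k\geq3$, and let us set
\[
m:=k+n+5,\qquad p:=2m+1,\qquad Q:=\Omega\times(0,\tau).
\]
We are going to choose a large integer $N_0$, then a larger integer $N$, and finally a small $\tau$. The letters $C$ and $c$ denote positive constants that may depend on $N$, but not on $\tau$. We write $f\lesssim g$ if $f\leq C\tau^{-\gamma}g$, where the exponent $\gamma$ depends only on $n$ and $m$. Such powers of $\tau$ arise when Sobolev inequalities in $Q$ are deduced from those in $\Omega\times(0,1)$ by rescaling time.

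\subsection{The approximate solution}

Let us set
\[
\ub(x,t):=\sum_{j=0}^{N+m}U_\tau^{(j)}(x)\frac{t^j}{j!},\qquad
\ab:=a(\nabla\ub),\qquad a_0:=a(\nabla U_0)\geq0.
\]
These functions are smooth in $(x,t,\tau)$. By (F1) we have $\partial_\nu\ub=0$. The time derivatives of $\PP(\ub)$ of order less than $N+m$ vanish at $t=0$.

\begin{lemma}\label{lemma:mono}
There are $c>0$, $\lambda>0$ and a neighborhood $V$ of $\CC$ such that, for small $\tau$,
\begin{align}
\partial_t|\nabla\ub|^2&\leq-c&&\text{in }V\times[0,\tau],\label{est:dec}\\
\ab_t+\lambda\ab&\geq cI&&\text{in }\overline Q,\label{est:mono}\\
\ab(\cdot,0)&\geq-h^2I&&\text{in }\Ob.\label{est:a0}
\end{align}
\end{lemma}

\subsection{The function spaces}

We abbreviate $L^2((0,\tau);H^s)$ to $L^2H^s$, and similarly for $L^\infty H^s$. Let $\Y$ be the parabolic Sobolev space $H^{2m,m}(Q)$, with norm
\[
\|F\|_\Y^2:=\sum_{j=0}^m\|\partial_t^jF\|^2_{L^2H^{2m-2j}}.
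\]
By our choice of $m$ it is an algebra, stable under composition with smooth functions, and
\[
\|FG\|_\Y\lesssim\|F\|_\Y\|G\|_\Y,\qquad\|F\|_{C^{k+1}(\overline Q)}\lesssim\|F\|_\Y.
\]
Let $\Y_0$ be the closed ideal of those $F\in\Y$ such that $\partial_t^jF(\cdot,0)=0$ in $\Omega\setminus\Sb$ for $0\leq j\leq m-1$. Note that
\begin{equation}\label{est:res}
\PP(\ub)\in\Y_0,\qquad\|\PP(\ub)\|_\Y\leq C\tau^N.
\end{equation}
Let $\X$ be the Hilbert space of those $v\in\Y_0$ such that $\partial_\nu v=0$ on $\partial\Omega\times(0,\tau)$ and
\[
\|v\|_\X^2:=\|v\|_\Y^2+\|\nabla v\|_\Y^2+\int_S\frac{v(x,0)^2}{h(x)^{2p}}\,dx<+\infty.
\]
The weight has the following effect.

\begin{lemma}\label{lemma:flat}
For $v\in\X$ and $x\in\Ob$ we have $|\nabla v(x,0)|\lesssim h(x)^2\|v\|_\X$.
\end{lemma}

\subsection{The linear problems}

A symmetric matrix $b$ with entries in $\Y$ is called \emph{admissible} if
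\[
\|b\|_\Y\leq\tau^{N_0},\qquad |b(x,0)|\leq h(x)^2\quad\forall x\in\Omega.
\]
For such $b$ we consider the operator
\[
L_bv:=v_t-\dv(\ab\nabla v)-b:D^2v.
\]

\begin{thm}[Linear problem in $\Omega$]\label{thm:lin}
There is $N_0$, depending only on $n$ and $m$, such that the following holds for small $\tau$. For every admissible $b$ and every $F\in\Y_0$ there exists $v\in\X$ with $L_bv=F$ and $\|v\|_\X\lesssim\|F\|_\Y$.
\end{thm}

The solution has one more space derivative than $F$, which is exactly what a quasilinear iteration needs. We do not claim that it is unique.

The main step is a version of this theorem without boundary. Let us choose $\zeta,\chi,\chi_1\in C_c^\infty(\Omega;[0,1])$ such that $\zeta=1$ near $\CC$, $\chi=1$ near $\supp\zeta$, and $\chi_1=1$ near $\supp\chi$. We extend $L_b$ to $\re^n$ by replacing $\ab$, $a_0$, $b$ with
\[
\chi_1\ab+(1-\chi_1)I,\qquad\chi_1a_0+(1-\chi_1)I,\qquad\chi_1b.
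\]
This preserves \eqref{est:mono} and \eqref{est:a0}, possibly with a smaller $c$.

\begin{thm}[Linear problem in $\re^n$]\label{thm:Rn}
Let $N_0$ be large, let $\tau$ be small, and let $b$ be admissible. Let $L_b$ be the extended operator, and let $\Y$ be defined with $\re^n$ in place of $\Omega$. Then for every $F\in\Y$ there exist $v$ and $y\in L^2(\re^n)$ such that
\[
L_bv=F,\qquad v(\cdot,0)=h^py,\qquad\|v\|_\Y+\|\nabla v\|_\Y+\|y\|_{L^2}\lesssim\|F\|_\Y.
\]
\end{thm}

\section{Proof of estimates}\label{sec:est}

We shall use twice the following remark. Suppose that for every $F$ in a Banach space we can find $v$ with $\|v\|\leq R\|F\|$ and $\|L_bv-F\|\leq\frac12\|F\|$. Then, by iterating and summing the series, we find an exact solution with $\|v\|\leq2R\|F\|$.

\subsection{Proof of Lemma~\ref{lemma:mono} and Lemma~\ref{lemma:flat}}

By continuity it is enough to prove \eqref{est:dec} and \eqref{est:mono} for $t=\tau=0$, the former only on $\CC$. Points of $\CC$ are interior maximum points of $|\nabla U_0|^2$. Hence at these points we have
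\[
D^2U_0\nabla U_0=0,\qquad D^2|\nabla U_0|^2\leq0,\qquad a_0=\varphi'(1)(I-\nabla U_0\otimes\nabla U_0).
\]
Identity \eqref{eq:bernstein} holds for $\ub$ at $t=0$, and with (F2) it gives
\[
\partial_t|\nabla\ub|^2\leq-2\varphi'(1)|D^2U_0|^2<0\qquad\text{on }\CC.
\]
If $|\xi|=1$ and $a_0(x)\xi\cdot\xi=0$, then $x\in\CC$ and $\xi=\pm\nabla U_0(x)$. In that case $\ab_t\xi\cdot\xi=\varphi'''(1)\,\partial_t|\nabla\ub|>0$. Since $a_0\geq0$, compactness gives \eqref{est:mono} for $\lambda$ large. Finally, by (F3) the matrix $\ab(\cdot,0)$ is nonnegative outside $S$, and it is at least $-C\tau^2h^2I$ in $S$. This proves \eqref{est:a0}.

In Lemma~\ref{lemma:flat} it is enough, by continuity, to consider $x\in S$. Let $B_r$ be the ball with center $x$ and radius $r=\ep h(x)^2$, where $\ep>0$ is independent of $x$ and so small that $h(x)/2\leq h\leq2h(x)$ in $B_r$. At $t=0$ we have
\[
|\nabla v(x)|\leq Cr^{-1-n/2}\|v\|_{L^2(B_r)}+Cr\|D^2v\|_{L^\infty}\lesssim\big(h(x)^{p-n-2}+h(x)^2\big)\|v\|_\X,
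\]
and $p\geq n+4$. \qed

\subsection{Proof of Theorem~\ref{thm:Rn}}

Here $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\re^n)$, and $\Lambda:=(1-\Delta)^{1/2}$. We use the calculus of pseudodifferential operators of type $(1,0)$ and G\aa rding's inequality \cite{Tay}. Let us set
\[
\bar A:=-\dv(\ab\nabla),\qquad A_0:=-\dv(a_0\nabla),\qquad A:=-\dv((\ab+b)\nabla),
\]
\[
B:=\Lambda^{-p}\bar A\Lambda^p-\bar A,\qquad B_0:=\Lambda^{-p}A_0\Lambda^p-A_0.
\]
For $N_0$ large we have $\|b\|_{C^2}\leq\tau$. Hence, for small $\tau$,
\begin{equation}\label{est:ab}
(\ab+b)_t+\lambda(\ab+b)\geq\frac c2I,\qquad(\ab+b)(\cdot,0)\geq-2h^2I,\qquad|\ab+b-a_0|\leq C\tau.
\end{equation}

\paragraph{A weighted inequality}

We claim that every $Z$ in the Schwartz class satisfies
\begin{equation}\label{est:weight}
\|h\nabla Z\|\leq C\big(\|Z\|+\|h^p\Lambda^pZ\|\big).
\end{equation}
Let $I_j:=\sum_{|\alpha|=j}\|h^j\partial^\alpha Z\|$. An integration by parts gives $I_j^2\leq CI_{j-1}(I_j+I_{j+1})$, and hence $I_j\leq\ep I_{j+1}+C_\ep I_{j-1}$ for every $\ep>0$. By induction we obtain
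\begin{equation}\label{est:interp}
I_j\leq\ep I_p+C_\ep I_0\qquad\forall j<p.
\end{equation}
The derivatives of order $i\leq j$ of $h^j$ are $O(h^{j-i})$. Thus the Leibniz rule gives
\[
\|h^jZ\|_{H^j}\leq C\sum_{i\leq j}I_i,\qquad I_p\leq C\|h^pZ\|_{H^p}+C\sum_{i<p}I_i.
\]
Setting $\ad(T):=hT-Th$, we have the identity
\[
h^p\Lambda^p=\sum_{i=0}^p\binom pi\ad^i(\Lambda^p)\,h^{p-i},
\]
where $\ad^i(\Lambda^p)$ has order $p-i$. It follows that
\[
\|h^pZ\|_{H^p}\leq\|h^p\Lambda^pZ\|+C\sum_{j<p}\|h^jZ\|_{H^j},
\]
and so $I_p\leq C\|h^p\Lambda^pZ\|+C\sum_{i<p}I_i$. Together with \eqref{est:interp}, this proves \eqref{est:weight}.

\paragraph{Estimate on the commutator}

The operator $B_0$ has order 1. Up to a symbol of order 0, its symbol has modulus
\[
p\,\langle\xi\rangle^{-2}\,|\xi\cdot\nabla_x(a_0\xi\cdot\xi)|,\qquad\text{where }\langle\xi\rangle:=(1+|\xi|^2)^{1/2}.
\]
The function $x\mapsto a_0\xi\cdot\xi$ is nonnegative, and its second derivatives are $O(|\xi|^2)$. Therefore $|\nabla_x(a_0\xi\cdot\xi)|^2\leq C|\xi|^2a_0\xi\cdot\xi$. Hence there is $C_0$ such that, for every $\ep>0$, the principal symbol of $C_0A_0-\ep\Delta-B_0^*B_0$ is at least $\ep|\xi|^2$. G\aa rding's inequality yields
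\[
\|B_0Z\|^2\leq C_0\langle A_0Z,Z\rangle+\ep\|\nabla Z\|^2+C_\ep\|Z\|^2.
\]
Since $\ab-a_0=O(\tau)$ together with each of its space derivatives, we have $\|(B-B_0)Z\|\leq C\tau\|Z\|_{H^1}$. Using also the last inequality in \eqref{est:ab}, we conclude that
\begin{equation}\label{est:B}
\|BZ\|^2\leq2C_0\langle AZ,Z\rangle+(2\ep+C\tau)\|\nabla Z\|^2+C_\ep\|Z\|^2.
\end{equation}

\paragraph{The dual estimate}

A \emph{test function} is a smooth map $Z$ from $[0,\tau]$ to the Schwartz class with $Z(\tau)=0$. Let $\mathcal LZ:=-Z_t+AZ+BZ$. We claim that, for small $\tau$,
\begin{equation}\label{est:dual}
\|Z\|_{L^2H^1}\leq C\big(\|\mathcal LZ\|_{L^2L^2}+\|h^p\Lambda^pZ(0)\|\big).
\end{equation}
Let us set
\[
E:=\int_0^\tau\big(\|Z_t\|^2+\|AZ\|^2\big)\,dt,\qquad G:=\int_0^\tau\|\nabla Z\|^2\,dt.
\]
Since $Z(\tau)=0$, we have
\begin{equation}\label{est:poinc}
\|Z(0)\|^2\leq\tau E,\qquad\int_0^\tau\|Z\|^2\,dt\leq\tau^2E,\qquad\int_0^\tau|\langle AZ,Z\rangle|\,dt\leq\tau E.
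\end{equation}
Expanding the square and integrating by parts in time, we find that
\begin{align*}
\int_0^\tau\|-Z_t+AZ\|^2\,dt
&=E+\langle(\ab+b)\nabla Z,\nabla Z\rangle\Big|_{t=0}+\int_0^\tau\langle(\ab+b)_t\nabla Z,\nabla Z\rangle\,dt\\
&\geq(1-\lambda\tau)E+\frac c2G-2\|h\nabla Z(0)\|^2,
\end{align*}
where we used \eqref{est:ab} and \eqref{est:poinc}. From \eqref{est:weight}, \eqref{est:B} and \eqref{est:poinc} we have
\[
\|h\nabla Z(0)\|^2\leq C\tau E+C\|h^p\Lambda^pZ(0)\|^2,\qquad
\int_0^\tau\|BZ\|^2\,dt\leq(2\ep+C\tau)G+C_\ep\tau E.
\]
Now $\|\mathcal LZ\|^2\geq\frac12\|-Z_t+AZ\|^2-\|BZ\|^2$. Choosing $\ep=c/16$ and then $\tau$ small, we obtain that $E+G$ is bounded by the square of the right-hand side of \eqref{est:dual}. This proves the claim.

\paragraph{Existence for a modified operator}

Let $F\in L^2H^{p-1}$. By \eqref{est:dual}, the functional $Z\mapsto\int_0^\tau\langle\Lambda^pF,Z\rangle\,dt$ is a bounded function of the pair $(\mathcal LZ,h^p\Lambda^pZ(0))$. The Hahn-Banach theorem provides $W\in L^2L^2$ and $y\in L^2$, with norms at most $C\|F\|_{L^2H^{p-1}}$, such that
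\[
\int_0^\tau\langle W,\mathcal LZ\rangle\,dt=\int_0^\tau\langle\Lambda^pF,Z\rangle\,dt+\langle y,h^p\Lambda^pZ(0)\rangle
\]
for every test function $Z$. This means that $W_t=\Lambda^pF-(A+B^*)W\in L^2H^{-2}$ and $W(0)=\Lambda^p(h^py)$. Therefore $v:=\Lambda^{-p}W$ satisfies $v(0)=h^py$ and
\begin{equation}\label{est:v}
\|v\|_{L^2H^p}+\|v_t\|_{L^2H^{p-2}}+\|v\|_{L^\infty H^{p-2}}+\|y\|\lesssim\|F\|_{L^2H^{p-1}}.
\end{equation}
Moreover
\[
L_bv=F+\mathcal Ev,\qquad\mathcal Ev:=\Lambda^{-p}\dv(b\nabla\Lambda^pv)-b:D^2v.
\]

\paragraph{Removing the error}

Up to a constant factor, the Fourier transform of $\Lambda^{p-1}\mathcal Ev$ is
\[
\int\Big(\langle\xi\rangle^{p-1}\eta\otimes\eta-\langle\xi\rangle^{-1}\langle\eta\rangle^p\,\xi\otimes\eta\Big):\hat b(\xi-\eta)\,\hat v(\eta)\,d\eta.
\]
The matrix in parentheses vanishes for $\xi=\eta$, and its norm is at most
\[
C|\xi-\eta|\langle\eta\rangle^p+C\langle\xi-\eta\rangle^{p-1}\langle\eta\rangle^2.
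\]
This follows from the mean value theorem if $|\xi-\eta|\leq\langle\eta\rangle/2$, and from a separate estimate of the two terms otherwise. Young's inequality gives
\[
\|\mathcal Ev\|_{H^{p-1}}\leq C\|b\|_{H^{n+3}}\|v\|_{H^p}+C\|b\|_{H^{p-1}}\|v\|_{H^{n+3}}.
\]
The norm of $b$ in $L^\infty H^{n+3}\cap L^2H^{p-1}$ is $\lesssim\tau^{N_0}$. Hence \eqref{est:v} implies that
\[
\|\mathcal Ev\|_{L^2H^{p-1}}\lesssim\tau^{N_0}\|F\|_{L^2H^{p-1}}.
\]
For $N_0$ large, the remark at the beginning of this section gives an exact solution of $L_bv=F$, which satisfies \eqref{est:v} and $v(0)=h^py$.

\paragraph{Time regularity}

Let now $F\in\Y$. It remains to show that $\|\partial_t^jv\|_{L^2H^{p-2j}}\lesssim\|F\|_\Y$ for $j\leq m$. Assume that this is true up to some $j\leq m-1$, and write
\begin{equation}\label{eq:dt}
\partial_t^{j+1}v=\partial_t^j\big(F+\dv(\ab\nabla v)+b:D^2v\big).
\end{equation}
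We need a bound in $L^2H^s$ with $s=2m-1-2j$, and only the last term is not obvious. For $i\leq j$, the norm of $\partial_t^ib$ in $L^\infty H^{s_1}$ with $s_1=2m-1-2i$ is $\lesssim\|b\|_\Y$, hence at most 1. The function $\partial_t^{j-i}D^2v$ is already estimated in $L^2H^{s_2}$ with $s_2=2m-1-2(j-i)$. Since $0\leq s\leq\min\{s_1,s_2\}$ and $s_1+s_2-s=2m-1>n/2$, multiplication is continuous from $H^{s_1}\times H^{s_2}$ to $H^s$. This completes the induction. \qed

\subsection{Proof of Theorem~\ref{thm:lin}}

Let $v_1$ be given by Theorem~\ref{thm:Rn} with right-hand side $\chi_1F$. It vanishes outside $\Sb$ at $t=0$. By \eqref{eq:dt} and induction, so does $\partial_t^jv_1$ for every $j\leq m-1$. Hence $\chi v_1\in\X$. Let us set
\[
F_1:=F-L_b(\chi v_1)=(1-\chi)F-[L_b,\chi]v_1.
\]
The commutator involves only $v_1$ and $\nabla v_1$, and therefore $\|F_1\|_\Y\lesssim\|F\|_\Y$. The function $F_1$ vanishes near $\supp\zeta$, which contains $\Sb$. Thus its time derivatives of order at most $m-1$ vanish at $t=0$ in the whole of $\Omega$, and we can extend it by 0 for $t<0$ without loss of regularity.

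The operator $\widetilde L:=\partial_t-\dv((\ab+\zeta I)\nabla)$ is uniformly parabolic in $\Ob\times[-t_1,t_1]$, for some $t_1>0$ and all small $\tau$, with bounds independent of $\tau$. By linear parabolic theory \cite[Chapter~4]{LM}, there is a solution in $\Omega\times(-t_1,\tau)$ of
\[
\widetilde Lv_2=F_1,\qquad\partial_\nu v_2=0,\qquad v_2=0\ \text{ for }t\leq0,
\]
such that $\|v_2\|_{H^{2m+2,m+1}}\leq C\|F_1\|_\Y$. So $v:=\chi v_1+v_2$ belongs to $\X$, with $\|v\|_\X\lesssim\|F\|_\Y$, and
\[
L_bv-F=\dv(\zeta\nabla v_2)-b:D^2v_2\in\Y_0.
\]
The last term has norm $\lesssim\tau^{N_0}\|F\|_\Y$. Near $\supp\zeta$ we have $\widetilde Lv_2=0$, so interior estimates bound each derivative of $v_2$ in $\supp\zeta\times[0,\tau]$ by a constant times $\|F_1\|_\Y$. Since $v_2=0$ for $t\leq0$, Taylor's formula gives
\[
\|\dv(\zeta\nabla v_2)\|_\Y\leq C_j\tau^j\|F_1\|_\Y\qquad\text{for every }j.
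\]
Thus $\|L_bv-F\|_\Y\leq\frac12\|F\|_\Y$ when $N_0$ is large and $\tau$ is small. We conclude by iteration. \qed

\section{Passing to the nonlinear problem}\label{sec:nonlin}

We need the following form of Kakutani's theorem \cite{Fan}. Let $\mathcal B$ be a nonempty compact convex subset of a Banach space. If a set-valued map from $\mathcal B$ to $\mathcal B$ has closed graph and nonempty convex values, then it has a fixed point.

\subsection{Proof of Theorem~\ref{thm:cross}}

\paragraph{Reformulation}

For $v\in\X$ let us set
\[
b(v):=a(\nabla\ub+\nabla v)-\ab,\qquad
R(v):=\big(b(v)-Da(\nabla\ub)\nabla v\big):D^2\ub.
\]
Since $\dv(\ab\nabla v)=\ab:D^2v+(Da(\nabla\ub)\nabla v):D^2\ub$, we have
\[
\PP(\ub+v)=\PP(\ub)+L_{b(v)}v-R(v).
\]
Both $b(v)$ and $R(v)$ are smooth functions of $(x,t,\tau,\nabla v)$. They vanish at $\nabla v=0$ to the first and to the second order, respectively.

\paragraph{The fixed point}

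Let $\mathcal B:=\{v\in\X:\|v\|_\X\leq\tau^{N/2}\}$. For $N$ large and $v\in\mathcal B$, the algebra property, Lemma~\ref{lemma:flat} and \eqref{est:res} give
\[
\|b(v)\|_\Y\lesssim\tau^{N/2},\qquad
|b(v)(x,0)|\lesssim\tau^{N/2}h(x)^2,\qquad
\|R(v)-\PP(\ub)\|_\Y\lesssim\tau^N,
\]
and $R(v)-\PP(\ub)\in\Y_0$. The exponents hidden in $\lesssim$ do not depend on $N$. We can therefore fix $N$ so large that, for all small $\tau$ and all $v\in\mathcal B$, the following hold:
\begin{itemize}
\item $b(v)$ is admissible;
\item the solution given by Theorem~\ref{thm:lin}, with $b=b(v)$ and $F=R(v)-\PP(\ub)$, belongs to $\mathcal B$;
\item we have
\begin{equation}\label{est:small}
\|v\|_{C^{k+1}(\overline Q)}\leq\tau^3,\qquad|\nabla v(\cdot,0)|\leq\tau^3h^2.
\end{equation}
\end{itemize}
In particular the convex set
\[
\mathcal S(v):=\{w\in\mathcal B:L_{b(v)}w=R(v)-\PP(\ub)\}
\]
is nonempty for every $v\in\mathcal B$. The set $\mathcal B$ is weakly compact in $\X$ and bounded in $C^{k+1}(\overline Q)$, hence it is compact in $C^2(\overline Q)$. In this topology the graph of $\mathcal S$ is closed, because the equation passes to the limit pointwise. So there exists $v\in\mathcal S(v)$, and $u:=\ub+v$ is a solution of class $C^k$.

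\paragraph{The supercritical region}

By \eqref{est:small} we have $\nabla u(\cdot,0)=\nabla U_\tau$ outside $S$, while in $S$
\[
|\nabla u(\cdot,0)|^2\geq1+\tau^2h^2-C\tau^3h^2>1.
\]
It is also clear that $\|u(\cdot,t)-U_0\|_{C^1}\leq C\tau$. Outside $V$ the function $|\nabla U_0|$ stays away from 1, hence $u$ is subcritical there. In $V$, from (F3), \eqref{est:dec} and \eqref{est:small} we obtain
\[
|\nabla u(\cdot,\tau)|^2\leq1+C\tau^2-c\tau<1.\qed
\]

\subsection{Proof of Proposition~\ref{prop:data}}

\paragraph{An eikonal equation}

Let $x_0\notin\Ob$, and in statements (1) and (2) let $K:=\Sb$. Let $\kappa\in C^\infty(\re^n;[0,1])$ be equal to 0 in $K$ and equal to 1 outside a compact set $K_1\subseteq\Omega$. Let $\chi\in C_c^\infty(\Omega;[0,1])$ be equal to 1 near $K_1$. Let $g\in C^\infty(\re^n)$ be equal to $h^2$ in $\Sb$ and negative outside $\Sb$.

Consider a spherical shell centered at $x_0$ that contains $\Ob$. For small $\mu\geq0$ and $\tau\geq0$, the method of characteristics gives a solution $\psi_\tau$ of
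\[
|\nabla\psi_\tau|^2=1-\mu\kappa+\tau^2g
\]
in the shell, equal to $|x-x_0|$ on the inner sphere. It is smooth in $(x,\mu,\tau)$, and it equals $|x-x_0|$ for $\mu=\tau=0$. Moreover $\psi_0$ does not depend on $g$.

Since $n\geq2$, the Hessian of $|x-x_0|$ never vanishes. (This is the only point where the dimension matters.) Hence $D^2\psi_0\neq0$ in $\Ob$ if $\mu$ is small. We fix $\mu=0$ for statement (2), and a small $\mu>0$ for the other two. The family $\psi_\tau$ satisfies (F3), and $|\nabla\psi_\tau|^2\leq1-\mu$ outside $K_1$.

Let $f$ be smooth, with $|f'|\leq1$ everywhere and $|f'|=1$ near $\psi_0(\Sb)$. Then also $f(\psi_\tau)$ satisfies (F3) for small $\tau$. Where $|\nabla f(\psi_0)|=1$ we have $|f'(\psi_0)|=1$, hence $f''(\psi_0)=0$ and $D^2f(\psi_0)=\pm D^2\psi_0\neq0$.

\paragraph{Statement (2)}

We take $x_0=0$ and $U_\tau:=f(\psi_\tau)$, with $f$ constant near $r_1$ and near $r_2$. For small $\tau$ this function is locally constant near $\partial\Omega$, and hence compatible.

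\paragraph{Statement (3)}

Let $K':=\supp\chi$. We may decrease $\delta$ so that $\sqrt{1-\mu}+\delta\max|\nabla\chi|<1$. Since $\nabla\psi_0\neq0$, the set $\Sigma:=\{x\in\Omega:\psi_0(x)\in\delta\mathbb Z\}$ is a finite union of smooth hypersurfaces. If $\Sb\subseteq K\setminus\Sigma$, we can take as $f$ a fine enough mollification of the triangular wave with values in $[0,\delta]$, slopes $\pm1$ and corners in $\delta\mathbb Z$. Then $U_\tau:=\chi f(\psi_\tau)$ has all the required properties.

\paragraph{Statement (1)}

Let $(y,s)$ be normal coordinates near $\partial\Omega$, where $s$ is the distance from the boundary. In the collar $\{s\leq\ep\}$, which is disjoint from $K_1$ for small $\ep$, we replace $\psi_0(y,s)$ by $\psi_0(y,\pi(s))$. Here $\pi$ is smooth, $0\leq\pi'\leq1$, $\pi$ is constant near 0, and $\pi(s)=s$ for $s\geq\ep$. The new function $w$ satisfies $\partial_\nu w=0$. If $\ep$ is small, it also satisfies $|\nabla w|\leq(1+C\ep)\sqrt{1-\mu}<1$ outside $K_1$.

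For $j\geq1$, the condition $\partial_\nu U^{(j)}=0$ has the form
\[
\big(a(\nabla U)\nu\cdot\nu\big)^j\,\partial_\nu^{2j+1}U=R_j,
\]
where $R_j$ involves only normal derivatives of $U$ of order at most $2j$, and tangential derivatives of them. The coefficient is positive when $|\nabla U|<1$. We can thus satisfy all these conditions recursively, by changing only the normal derivatives of $w$ of orders $3,5,7,\ldots$ on $\partial\Omega$. By Borel's lemma this can be done by adding a smooth function supported in the collar and arbitrarily small in $C^1$.

Let $U_0$ be the result, and let $U_\tau:=U_0+\chi(\psi_\tau-\psi_0)$. This function equals $\psi_\tau$ near $K_1$ and equals $U_0$ near $\partial\Omega$. For small $\tau$ its gradient is less than 1 in norm outside $K_1$. Hence it is a critical family. \qed

\section{Long time behavior}\label{sec:long}

Let $\rho\in C^\infty(\Ob)$ have $\partial_\nu\rho$ so large that $\partial\Omega$ is strictly convex for the Riemannian metric $e^{2\rho}|dx|^2$. Let $d$ be the corresponding distance in $\Ob$, and let $D$ be the diameter. Two distinct points are joined by a minimizing geodesic that can meet $\partial\Omega$ only at its endpoints, and only transversally.

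The next lemma adapts the method of \cite{AC}. It assumes nothing on $\nabla u$ away from the two points.

\begin{lemma}\label{lemma:two}
There is $C_1>0$, depending only on $\Omega$, $\rho$, $\varphi$, with the following property. Let $u$ be a classical solution, and let $\omega\in C^2([0,+\infty))$ satisfy $\omega'>0$ and $\omega''\leq0$. Assume that, at some time, $u(x)-u(y)-\omega(d(x,y))$ attains its maximum over $\Ob\times\Ob$ at a point $(x,y)$ with $\ell:=d(x,y)>0$.

Then $|\nabla u|=e^\rho\omega'(\ell)$ at $x$ and at $y$. If both these values are at most 1, then
\[
u_t(x)-u_t(y)\leq e^{2\rho(x)}\varphi''(|\nabla u(x)|)\,\omega''(\ell)+C_1\ell\,\omega'(\ell).
\]
\end{lemma}

\begin{proof}
Take a minimizing geodesic from $y$ to $x$. If an endpoint were on $\partial\Omega$, moving it along the inner normal would decrease $d$ to first order, while $u$ would not change to first order. So $x$ and $y$ are interior points.

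Let $e_1,\ldots,e_n$ be a parallel orthonormal frame along the geodesic, with $e_n$ its velocity, and let $q:=\omega'(\ell)$. Since $\omega$ is increasing, we still have a maximum if we replace $d$ by the length of any smooth variation of the geodesic. First variations show that the Riemannian gradient of $u$ is $qe_n$ at both endpoints. Thus $|\nabla u|=\sigma:=e^\rho q$ there.

Let $u_{ij}$ denote the Riemannian Hessian in our frame. At the two endpoints, equation \eqref{eq:gen} reads
\[
u_t=\alpha u_{nn}+\beta\sum_{i<n}u_{ii}+\big(\alpha-(n-1)\beta\big)\,q\,d\rho(e_n),
\]
where $\alpha:=e^{2\rho}\varphi''(\sigma)\geq0$ and $\beta:=e^{2\rho}\varphi'(\sigma)/\sigma$. The values of $\alpha$, $\beta$, $\sqrt\beta$ and $d\rho(e_n)$ at $x$ and at $y$ differ by at most $C\ell$. So the last terms differ by at most $Cq\ell$.

Moving one endpoint at a time along the geodesic, we get $u_{nn}(x)\leq\omega''(\ell)$ and $u_{nn}(y)\geq-\omega''(\ell)\geq0$. For $i<n$ we use the variation $\exp(sfe_i)$, where $f$ is affine along the geodesic and equals $\sqrt\beta$ at the endpoints. Note that $|f|+|f'|\leq C$. The second variation formula gives
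\[
\beta(x)u_{ii}(x)-\beta(y)u_{ii}(y)\leq q\int_0^\ell\big(f'^2-f^2\,\mathrm{Sec}(e_i,e_n)\big)\leq Cq\ell.
\]
Adding up these inequalities we obtain the conclusion.
\end{proof}

Let us apply the lemma with $\omega(0)=0$ and $\omega'(s)=\frac12e^{-\max\rho}e^{-\Theta s}$. At the two points we have $|\nabla u|\leq1/2$, so the coefficient of $\omega''=-\Theta\omega'$ is bounded below by a positive constant. If $\Theta$ is large we obtain $u_t(x)-u_t(y)\leq-c_0$, with $c_0:=\omega'(D)>0$. The function
\[
J(t):=\max_{x,y\in\Ob}\big(u(x,t)-u(y,t)-\omega(d(x,y))\big)\geq0
\]
is Lipschitz continuous, and $J'\leq-c_0$ at almost every time where $J>0$. Hence every classical solution satisfies
\begin{equation}\label{est:J}
J(t)\leq\max\{J(0)-c_0t,0\},\qquad J(t)\leq\osc u(\cdot,t)\leq J(t)+\omega(D).
\end{equation}
Moreover $J(t)=0$ implies that $|\nabla u(\cdot,t)|\leq1/2$.

\subsection{Proof of Proposition~\ref{prop:cont}}

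While $u$ is subcritical, $|\nabla u|^2$ is a subsolution of a linear parabolic equation by \eqref{eq:bernstein}. If $\Omega$ is convex, then $\partial_\nu|\nabla u|^2\leq0$, and so $\max|\nabla u|$ does not increase (see \cite{Kim}). This settles case (1). In the other cases, by the maximum principle, it is enough to prove that $|\nabla u|\leq1/2$ on $\partial\Omega$.

In case (2), each function $z_{ij}:=x_iu_{x_j}-x_ju_{x_i}$ solves $z_t=\dv(a(\nabla u)\nabla z)$ with $\partial_\nu z=0$. Hence $|z_{ij}|\leq C\theta$ at all times. On $\partial\Omega$ we have $|x|^2|\nabla u|^2=\sum_{i<j}z_{ij}^2$, and the conclusion follows for small $\theta$.

In case (3) we choose $\rho$ so that, in addition, $\rho=0$ in $K'$ and $e^\rho=1/4$ on $\partial\Omega$. If $\theta\leq\min e^\rho$, then $|\nabla w|\leq e^\rho$, so $w$ is 1-Lipschitz with respect to $d$. Let us apply Lemma~\ref{lemma:two} at time $t$ with $\omega(s)=e^{C_1t}s$. It shows that the maximum of $u(x,t)-u(y,t)-e^{C_1t}d(x,y)$ has nonpositive derivative at almost every time when it is positive. So this maximum remains equal to 0, and
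\[
|\nabla u|\leq e^{C_1t}/4\leq1/2\qquad\text{on }\partial\Omega,\text{ for }t\leq t_2:=C_1^{-1}\log2.
\]
If also $\theta\leq c_0t_2$, then \eqref{est:J} gives $|\nabla u|\leq1/2$ in $\Ob$ for $t\geq t_2$. \qed

\subsection{Proof of Theorem~\ref{thm:ext}}

By \eqref{est:J} the oscillation decreases at a definite rate until the solution is subcritical. We show that it cannot keep this rate for long. Let $r_0:=4\Gamma/c_0$ and $r\in(0,r_0]$. From now on the constants depend only on $\Omega$ and $\varphi$. Let us set
\[
M(t):=\max_{x\in\Ob}u(x,t),\qquad E_r(t):=\int_\Omega e^{u(x,t)/r}\,dx.
\]

\paragraph{Exponential integrals decrease slowly}

Integrating by parts and using \eqref{hp:Gamma}, we have
\begin{equation}\label{est:E}
E_r'=-\frac1{r^2}\int_\Omega e^{u/r}\varphi'(|\nabla u|)|\nabla u|\,dx\geq-\frac{\Gamma}{r^2}E_r.
\end{equation}

\paragraph{Exponential integrals control the maximum}

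We claim that
\begin{equation}\label{est:abp}
e^{M(t)/r}\leq Cr^{-n}E_r(t)\qquad\text{for }r^2\leq t\leq T.
\end{equation}
Let $\Psi(x):=\frac18\sqrt{r^2+|x|^2}$. Then $\nabla\Psi$ is a diffeomorphism from $\re^n$ onto the open ball of radius $1/8$, and
\[
0<D^2\Psi\leq\frac I{8r},\qquad\det D^2\Psi=8^{-n}r^2(r^2+|x|^2)^{-(n+2)/2}.
\]
In particular $e^{-\Psi/r}\leq Cr^n\det D^2\Psi$. Using the distance from the boundary, we can find $\vartheta\in C^2(\Ob)$ with
\[
\partial_\nu\vartheta=1/4,\qquad|\vartheta|\leq Cr,\qquad|\nabla\vartheta|\leq1/4,\qquad|D^2\vartheta|\leq C/r.
\]
Let us set
\[
u^*(z,t):=\max_{y\in\Ob}\big(u(y,t)-\vartheta(y)-\Psi(y-z)\big),\qquad
P(t):=\int_{\re^n}e^{u^*(z,t)/r}\,dz.
\]
Both functions are Lipschitz continuous. Considering the points $z$ within distance $r$ of a maximum point of $u$, we see that $P(t)\geq cr^ne^{M(t)/r}$.

Let us fix $t$ such that $u^*$ is differentiable at $(z,t)$ for almost every $z$. Let $\mathcal G$ be the set of points $y$ that realize the maximum for some $z\in\re^n$. We have $\mathcal G\subseteq\Omega$, because on $\partial\Omega$ the outer normal derivative of the function being maximized is at most $-1/8$. For $y\in\mathcal G$ we therefore have $|\nabla u(y)|\leq3/8$ and
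\[
z=z(y):=y-(\nabla\Psi)^{-1}\big(\nabla(u-\vartheta)(y)\big),\qquad
H:=D^2\Psi(y-z)-D^2(u-\vartheta)(y)\geq0.
\]
The map $z(y)$ is of class $C^1$ near $\mathcal G$, and its Jacobian is $\det H/\det D^2\Psi$. Since $a(\nabla u)$ is bounded and uniformly positive on $\mathcal G$, we also have
\[
u_t=a(\nabla u):(D^2\Psi+D^2\vartheta-H)\leq\frac Cr-c(\det H)^{1/n}.
\]

Where $u^*$ is differentiable, the maximizer $y$ is unique, because $\nabla_zu^*=\nabla\Psi(y-z)$, and moreover $u^*_t=u_t(y,t)$. Let us consider on $\mathcal G$ the measure
\[
d\mu:=e^{(u-\vartheta-\Psi)/r}(\det D^2\Psi)^{-1}\,dy,
\]
where $\Psi$ and $D^2\Psi$ are computed at $y-z(y)$. Its total mass is at most $Cr^nE_r$. For almost every $t$, the area formula gives
\[
P=\int_{\mathcal G}\det H\,d\mu,\qquad
P'=\frac1r\int_{\mathcal G}u_t\det H\,d\mu\leq\frac C{r^2}P-\frac cr\int_{\mathcal G}(\det H)^{1+1/n}\,d\mu.
\]
By H\"older's inequality the last integral is at least $P^{1+1/n}\mu(\mathcal G)^{-1/n}$. Hence
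\[
r^2P'\leq P\big(C-c(P/E_r)^{1/n}\big).
\]
Together with \eqref{est:E}, this shows that the positive function $\eta:=(E_r/P)^{1/n}$ satisfies $r^2\eta'\geq c-C\eta$. It follows that $\eta(t)$ is bounded below by a positive constant for $t\geq r^2$, whatever $\eta(0)$ is. This proves \eqref{est:abp}.

\paragraph{Conclusion}

Let $r^2\leq t\leq T$. From \eqref{est:abp} at time $r^2$, from \eqref{est:E}, and from $E_r(t)\leq|\Omega|e^{M(t)/r}$, we obtain
\[
M(r^2)\leq M(t)+\frac{\Gamma t}r+r\log(Cr^{-n}).
\]
Assume that $T\geq r_0^2$. Using this inequality with $r=2^{-j}r_0$ and $t=4r^2$, and summing over $j\geq1$, we find that $M(0)\leq M(r_0^2)+C$. Using it with $r=r_0$, we then find that $M(0)\leq M(t)+c_0t/4+C$ for $t\geq r_0^2$. The same holds for the solution $-u$, and therefore
\begin{equation}\label{est:slow}
\osc u(\cdot,t)\geq\osc u(\cdot,0)-\frac{c_0}2t-C_2\qquad\forall t\in[r_0^2,T].
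\end{equation}

Let us choose $T_0\geq r_0^2$ such that $c_0T_0/2>C_2+\omega(D)$. If $J(T_0)>0$, then \eqref{est:J} gives
\[
\osc u(\cdot,T_0)\leq\osc u(\cdot,0)-c_0T_0+\omega(D),
\]
which contradicts \eqref{est:slow}. Thus $J(t)=0$, and so $|\nabla u|\leq1/2$, for all $t\in[T_0,T]$. Finally $\osc u(\cdot,T_0)\leq\omega(D)$, and \eqref{est:slow} yields
\[
\osc u(\cdot,0)\leq M_0:=\omega(D)+c_0T_0/2+C_2.\qed
\]

\end{document}
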